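\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z_2}
\newcommand{\K}{\mathcal K}
\newcommand{\lek}{\le_{\mathcal K}}
\newcommand{\by}{\mathbf y}

\title{The Hart--Shelah example at every cardinal, without a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every infinite cardinal $\lambda$ and every natural number $n\ge1$ we construct, in ZFC, an abstract elementary class with L\"owenheim--Skolem number $\lambda$ and disjoint amalgamation that has exactly one model in each of $\lambda,\dots,\lambda^{+n}$, and $2^\mu$ models in each $\mu>\lambda^{+n}$. The same construction gives a sentence of $L_{\theta^+,\omega}$, where $\theta=2^{<\lambda}$, with these numbers of models in every $\mu>\theta$. This sharpens a theorem of Shelah and Villaveces, whose example needs $2^\lambda<\lambda^{+n}$ and is shown to be non-categorical from $\beth_{n+2}(\lambda)^+$ on.
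\end{abstract}

Morley's theorem lets categoricity spread from one uncountable cardinal to all the others. Beyond first order logic, more is needed to start the transfer. Shelah~\cite{Sh87} proved, under the weak GCH, that a sentence of $L_{\omega_1,\omega}$ categorical in every $\aleph_n$ is categorical in all infinite cardinals. Hart and Shelah~\cite{HS} showed that finitely many $\aleph_n$ do not suffice. Baldwin and Kolesnikov~\cite{BK} located the exact point where categoricity stops in a variant of that example, and studied its amalgamation and tameness. Its good frames were analyzed by Boney~\cite{Bo} and by Boney and Vasey~\cite{BV}.

Shelah and Villaveces~\cite{SV} moved the example up to an arbitrary infinite cardinal $\lambda$. For each $n\ge1$ they give a sentence of $L_{(2^\lambda)^+,\omega}$ that is categorical in $\lambda^{+m}$ whenever $m\le n$ and $2^\lambda<\lambda^{+m}$, and is not categorical in any $\mu\ge\beth_{n+2}(\lambda)^+$. They ask whether the gap between these two ranges can be narrowed, and they conjecture that the number of models above the gap is maximal. Their categoricity statement is empty when $2^\lambda\ge\lambda^{+\omega}$.

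We give a new construction that has no gap. For abstract elementary classes (AECs) it also needs no assumption on cardinal arithmetic.

\begin{thmA}
Let $\lambda$ be an infinite cardinal and $1\le n<\omega$. There is an AEC $\K$ with $\mathrm{LS}(\K)=\lambda$ whose number of models of cardinality $\mu\ge\lambda$, up to isomorphism, is
\[
\begin{cases}1&\text{if }\mu\le\lambda^{+n},\\ 2^\mu&\text{if }\mu>\lambda^{+n}.\end{cases}
\]
It has disjoint amalgamation, joint embedding and no maximal models, and its members are the models of a sentence of $L_{\lambda^+,\lambda^+}$.
\end{thmA}

\begin{thmB}
Let $\lambda$ be an infinite cardinal, $1\le n<\omega$ and $\theta=2^{<\lambda}$. There is a sentence of $L_{\theta^+,\omega}$ that has, in each cardinal $\mu>\theta$, exactly one model if $\mu\le\lambda^{+n}$, and $2^\mu$ models otherwise.
\end{thmB}

Since $2^{<\lambda}\le2^\lambda$, Theorem~B implies the theorem of~\cite{SV} as stated above. Its sentence belongs to $L_{\lambda^+,\omega}$ for every strong limit $\lambda$, and under GCH for every $\lambda$.

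The finite length of the interval in Theorem~A is best possible. Vasey~\cite{Va} proved, under the weak GCH, that the categoricity spectrum of an AEC with amalgamation and arbitrarily large models is empty, an end segment, or a closed interval of finite successors of the L\"owenheim--Skolem number. Theorem~A shows that every such interval beginning at the L\"owenheim--Skolem number and containing its successor occurs, whatever that number is. For $\lambda<\aleph_\omega$ these spectra already come from~\cite{BK}.

We borrow from \cite{HS,BK,SV} the plan of placing torsors over a spine and comparing models through choices and correction functions. The cones in Lemma~\ref{pairs}(2) are those of the regular filter of~\cite{SV}. Our construction differs in three ways.
\begin{itemize}
\item Each line of a finite-dimensional cube can correct errors at any $\lambda$ of its points, and at no more. A classical theorem of Kuratowski and Sierpi\'nski then gives categoricity and its failure with the same threshold.
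\item For Theorem~A we allow only a group of $\lambda$ possible errors, where~\cite{SV} has $2^\lambda$. The strong substructure relation is designed to preserve this restriction in unions of chains.
\item Two extra coordinates let a large model encode an arbitrary binary relation.
\end{itemize}

In Section~\ref{aec} we prove, for our class, versions of the conjectures of~\cite{SV} on tameness and good frames. We make no claim about the particular sentence of~\cite{SV}. We also do not obtain a sentence of $L_{\lambda^+,\omega}$ for every $\lambda$ in ZFC; Section~\ref{further} shows that our construction cannot supply one.

\medskip\noindent
\underline{Indexing.} Our last categoricity cardinal is $\lambda^{+n}$. The parameter $k$ of~\cite{SV} corresponds to $n+1$.

\section{Construction of the sentence and of the class}

\begin{context}
An infinite cardinal $\lambda$ and a natural number $n\ge1$ are fixed throughout. All groups are vector spaces over $\Z$.
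\end{context}

\subsection{Pairs of groups}

\begin{definition}\label{defpair}
Let $\theta\ge\lambda$ be a cardinal and let $S$ be a set with $|S|\le\lambda$.
\begin{enumerate}
\item A family $\langle h_i:i\in J\rangle$ in $\Z^S$ is \emph{null} if, for each $s\in S$, we have $h_i(s)=0$ for all but finitely many $i$.
\item A \emph{$\theta$-presentation} of $G\le\Z^S$ is a homomorphism $\varphi$ from a product $B=\prod_{t\in T}B_t$ onto $G$, such that $|T|\le\theta$, each $|B_t|\le\theta$, and each coordinate $\varphi(b)(s)$ depends on only finitely many coordinates of $b$.
\item A \emph{$(\lambda,\theta)$-pair} consists of groups $G\subsetneq A\le\Z^S$, both having $\theta$-presentations, such that
\begin{itemize}
\item[$(*)$] for every $\langle f_\alpha:\alpha<\lambda\rangle$ in $A$ there is a null family $\langle h_\alpha:\alpha<\lambda\rangle$ with $h_\alpha\in f_\alpha+G$ for all $\alpha$.
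\end{itemize}
The pair is \emph{full} if $A=\Z^S$.
\end{enumerate}
\end{definition}

The group $\Z^S$ has a $\theta$-presentation, and so does each of its subgroups of size at most $\theta$. A null family has at most $\lambda$ nonzero terms, because $|S|\le\lambda$.

\begin{lemma}\label{pairs}
\begin{enumerate}
\item There is a $(\lambda,\lambda)$-pair with $|A|=\lambda$.
\item There is a full $(\lambda,2^{<\lambda})$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $S=\lambda$. Let $A$ consist of the functions with finite support, and $G$ of those whose support has even size. For $(*)$, let $h_\alpha=0$ if $f_\alpha\in G$, and otherwise let $h_\alpha$ be the characteristic function of $\{\alpha\}$.

(2) Take $S=\{(\beta,w):\beta<\lambda,\ w\in[\beta]^{<\omega}\}$. Let $G_\beta$ be the group of functions $[\beta]^{<\omega}\to\Z$ that vanish on some cone $\{w:w\supseteq w_0\}$, with $w_0\in[\beta]^{<\omega}$. Put
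\[
G=\{f\in\Z^S: f(\beta,\cdot)\in G_\beta\text{ for all sufficiently large }\beta<\lambda\}.
\]
The constant function $1$ is not in $G$. Let $D$ be the group of those $f$ with $f(\beta,\cdot)=0$ for all sufficiently large $\beta$. Then $D$ and each $G_\beta$ have size at most $2^{<\lambda}$, so addition $D\times\prod_{\beta<\lambda}G_\beta\to G$ is a $2^{<\lambda}$-presentation.

Given $\langle f_\alpha:\alpha<\lambda\rangle$, put $h_\alpha(\beta,w)=f_\alpha(\beta,w)$ if $\alpha\in w$, and $h_\alpha(\beta,w)=0$ otherwise. This family is null, since each $w$ is finite. For $\beta>\alpha$, the function $(f_\alpha+h_\alpha)(\beta,\cdot)$ vanishes on the cone above $\{\alpha\}$. Hence $f_\alpha+h_\alpha\in G$.
\end{proof}

\begin{context}
Fix a $(\lambda,\theta)$-pair $G\subsetneq A\le\Z^S$. The group
\[
G^*=\Big\{(f_0,\dots,f_n)\in A^{n+1}:\sum_{\ell\le n}f_\ell\in G\Big\}\le\Z^{(n+1)\times S}
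\]
is the image of $G\times A^n$ under $(g,f_1,\dots,f_n)\mapsto(g+f_1+\dots+f_n,f_1,\dots,f_n)$, so it has a $\theta$-presentation. Fix one,
\[
\varphi=(\varphi^0,\dots,\varphi^n):B=\prod_{t\in T}B_t\to G^*.
\]
Fix also finite nonempty sets $T_{\ell,s}\subseteq T$ such that $\varphi^\ell(b)(s)$ depends only on $b\restriction T_{\ell,s}$.
\end{context}

\subsection{The sentence $\psi$}

A \emph{point} of a set $I$ is a tuple $u=(u_0,\dots,u_{n+2})\in I^{n+3}$. For $\ell\le n$, an \emph{$\ell$-line} of $I$ is a pair $L=(\ell,v)$ with $v\in I^{n+2}$. The points on it are the tuples $L[a]$ obtained by inserting some $a\in I$ into $v$ at place $\ell$. Thus a point $u$ lies on exactly one $\ell$-line $L_\ell(u)$ for each $\ell\le n$. There are no lines in the last two directions. If $I\subseteq J$, the lines of $I$ are also lines of $J$.

Let $H_I$ be the group of finite subsets of $I$ under symmetric difference. We identify these sets with their characteristic functions.

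\begin{definition}\label{defpsi}
The vocabulary has unary predicates $P$, $X_t$ ($t\in T$) and $Y_{\ell,s}$ ($\ell\le n$, $s\in S$); unary functions $\pi_0,\dots,\pi_{n+2}$ and $F_{t,b}$ ($t\in T$, $b\in B_t$); a binary function $F$; and relations $Q_{\ell,s}$ of arity $1+|T_{\ell,s}|$. The sentence $\psi$ says the following.
\begin{enumerate}
\item[(a)] The unary predicates partition the universe. The set $I=I^M$ defined by $P$, called the \emph{spine}, is infinite.
\item[(b)] The functions $\pi_i$ give the coordinates of a map from each $X_t$ onto the points of $I$, and of a map from each $Y_{\ell,s}$ onto the $\ell$-lines of $I$. We write $X_{u,t}$ and $Y_{L,s}$ for the fibers.
\item[(c)] The functions $F_{t,b}$ define a free and transitive action $x\mapsto x+b$ of $B_t$ on each $X_{u,t}$.
\item[(d)] The maps $F(\cdot,a)$, $a\in I$, are commuting involutions of each $Y_{L,s}$. The resulting action $y\mapsto y+h$ of $H_I$ is free and transitive.
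\item[(e)] $Q_{\ell,s}$ can hold only of tuples $(y,\bar x)$ with $y\in Y_{L,s}$ and $\bar x\in\prod_{t\in T_{\ell,s}}X_{L[a],t}$, for some $\ell$-line $L$ and some $a\in I$. For such a tuple let $q(y,\bar x)\in\Z$ be $0$ if $Q_{\ell,s}$ holds and $1$ otherwise. Then, for all $h\in H_I$ and $\bar b\in\prod_{t\in T_{\ell,s}}B_t$,
\[
q(y+h,\bar x+\bar b)=q(y,\bar x)+h(a)+\varphi^\ell(\bar b)(s).
\]
\item[(f)] Outside its intended domain, each function returns its first argument.
\end{enumerate}
\end{definition}

The vocabulary has size at most $\theta$, and $\psi\in L_{\theta^+,\omega}$. Every model satisfies $|I^M|\le\|M\|\le|I^M|+\theta$. By the points and lines of $M$ we mean those of its spine. If $M\subseteq N$ are models of $\psi$, then $X^M_{u,t}=X^N_{u,t}$ for each point $u$ of $M$, and $Y^M_{L,s}$ is an $H_{I^M}$-orbit in $Y^N_{L,s}$ for each line $L$ of $M$.

\subsection{The abstract elementary class $\K$}

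Let $M\models\psi$. A \emph{choice on a line $L$} is an element $\bar y\in\prod_{s\in S}Y_{L,s}$. A \emph{choice at a point $u$} is an element $\bar x\in\prod_{t\in T}X_{u,t}$. If $u$ lies on the $\ell$-line $L$, define $q(\bar y,\bar x)\in\Z^S$ by $s\mapsto q(y_s,\bar x\restriction T_{\ell,s})$.

For a null family $\bar h=\langle h_a:a\in I\rangle$ in $\Z^S$, let $\bar y+\bar h$ be the choice whose $s$-th term is $y_s+\{a:h_a(s)=1\}$. Every choice on $L$ has this form for a unique $\bar h$. If $\bar x$ is a choice at $L[a]$ and $b\in B$, then clause (e) gives
\begin{equation}\label{law}
q(\bar y+\bar h,\bar x+b)=q(\bar y,\bar x)+h_a+\varphi^\ell(b).
\end{equation}

\begin{definition}
A choice $\bar y$ on $L$ is \emph{good in $M$} if $q(\bar y,\bar x)\in A$ whenever $\bar x$ is a choice at a point of $M$ on $L$.

The class $\K$ consists of the models of $\psi$ whose spine has size at least $\theta$ and in which every line has a good choice. For $M,N\in\K$, we write $M\lek N$ if $M\subseteq N$ and every choice that is good in $M$ remains good in $N$.
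\end{definition}

Note that if $M\subseteq N$, a choice that lies in $M$ and is good in $N$ is good in $M$.

\begin{claim}\label{one}
Let $M\subseteq N$ be members of $\K$. If each line of $M$ has a choice in $M$ that is good in $N$, then $M\lek N$.
\end{claim}

\begin{proof}
Let $\bar y$ be such a choice, and let $\bar y+\bar h$ be any choice in $M$ on the same line that is good in $M$. By~\eqref{law}, $h_a\in A$ for $a\in I^M$. For $a\in I^N\setminus I^M$ we have $h_a=0$. By~\eqref{law} again, $\bar y+\bar h$ is good in $N$.
\end{proof}

\begin{proposition}\label{isaec}
$(\K,\lek)$ is an AEC with L\"owenheim--Skolem number $\theta$.
\end{proposition}

\begin{proof}
The relation $\lek$ is a partial order, invariant under isomorphism. For coherence, suppose that $M_0\subseteq M_1$ and $M_0,M_1\lek N$. A choice good in $M_0$ is good in $N$, hence in $M_1$.

Let $M$ be the union of a $\lek$-increasing chain $\langle M_i\rangle$. Each clause of Definition~\ref{defpsi} passes to $M$. A choice good in $M_i$ is good in every later $M_j$, and therefore in $M$. Since each line of $M$ is a line of some $M_i$, we get $M\in\K$ and $M_i\lek M$. If moreover $M_i\lek N$ for all $i$, these same choices are good in $N$. So $M\lek N$ by Claim~\ref{one}.

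Finally let $N\in\K$, and fix a good choice $\langle y_{L,s}:s\in S\rangle$ on every line $L$. For $J\subseteq I^N$, let $N[J]$ consist of $J$, the fibers $X_{u,t}$ for the points $u$ of $J$, and the orbits $y_{L,s}+H_J$ for the lines $L$ of $J$. If $|J|\ge\theta$, then $N[J]\in\K$, $\|N[J]\|=|J|$, and $N[J]\lek N$ by Claim~\ref{one}. Every element of $N$ belongs to $N[J]$ for some finite $J$. Thus $\mathrm{LS}(\K)\le\theta$, and equality holds because no member of $\K$ has size below $\theta$.
\end{proof}

\begin{remark}\label{axioms}
If the pair is full, every choice is good. In that case $\lek$ is the substructure relation, and every model of $\psi$ of size greater than $\theta$ belongs to $\K$.

If $\theta=|A|=\lambda$, then $\K$ is axiomatized by a sentence of $L_{\lambda^+,\lambda^+}$. Indeed, choices are sequences of length at most $\lambda$, the condition $q(\bar y,\bar x)\in A$ is a disjunction of $\lambda$ conjunctions, and $|I|\ge\lambda$ is expressible in that logic.
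\end{remark}

\begin{definition}[Standard models]
Fix representatives $\rho:A/G\to A$ with $\rho(0)=0$. Let $|I|\ge\theta$ and $c:I^{n+3}\to A/G$. The model $M_{I,c}$ has spine $I$ and fibers $X_{u,t}=\{(u,t)\}\times B_t$ and $Y_{L,s}=\{(L,s)\}\times H_I$, tagged so as to be disjoint, with the translation actions. Its relations are determined by clause (e) and by the following requirement on the zero choices on $L_\ell(u)$ and at $u$:
\[
q(\bar0,\bar0)=\rho(c(u))\ \text{ if }\ell=0,\qquad q(\bar0,\bar0)=0\ \text{ if }1\le\ell\le n.
\]
\end{definition}

The zero choices on lines are good, so $M_{I,c}\in\K$. If $I\subseteq J$ and $c'$ extends $c$, then $M_{I,c}\lek M_{J,c'}$ by Claim~\ref{one}.

\section{Categoricity up to $\lambda^{+n}$}

The proof has three steps.
\begin{itemize}
\item We attach to each model a correction function, which determines it up to isomorphism.
\item We describe exactly how this function changes when the choices change.
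\item We cut the cube into $n+1$ pieces and remove the correction on each piece using the lines in one direction.
\end{itemize}

\subsection{Global choices and correction functions}

\begin{definition}
A \emph{global choice} of $M\in\K$ is a family $\by=\langle\bar y_L\rangle$ of good choices, one on each line. Its \emph{correction function} $c_\by:(I^M)^{n+3}\to A/G$ is
\[
c_\by(u)=\sum_{\ell\le n}q(\bar y_{L_\ell(u)},\bar x)+G,
\]
where $\bar x$ is any choice at $u$.
\end{definition}

The value does not depend on $\bar x$, by~\eqref{law} and because $\sum_\ell\varphi^\ell(b)\in G$. The zero global choice of $M_{I,c}$ has correction function $c$. If $M\lek N$, every global choice $\by$ of $M$ extends to a global choice of $N$, and the correction function of any such extension extends $c_\by$.

\begin{lemma}\label{iso}
Let $\by,\by'$ be global choices of $M,M'\in\K$. Let $\sigma:I^M\to I^{M'}$ be a bijection with $c_{\by'}(\sigma u)=c_\by(u)$ for all points $u$. Then $\sigma$ extends to an isomorphism $M\to M'$. In particular $M\cong M_{I^M,c_\by}$.

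Suppose also that $M_0\lek M,M'$, that $\sigma$ is the identity on $I^{M_0}$, and that $\by,\by'$ extend the same global choice of $M_0$. Then the isomorphism can be taken to be the identity on $M_0$.
\end{lemma}

\begin{proof}
For each point $u$ of $M$ pick choices $\bar x_u$ at $u$ and $\bar x'_u$ at $\sigma u$. The tuples
\[
\big\langle q(\bar y_{L_\ell(u)},\bar x_u):\ell\le n\big\rangle\quad\text{and}\quad\big\langle q(\bar y'_{L_\ell(\sigma u)},\bar x'_u):\ell\le n\big\rangle
\]
lie in $A^{n+1}$, and their sums agree modulo $G$. So they differ by an element $\varphi(b)$ of $G^*$. After replacing $\bar x'_u$ by $\bar x'_u+b$, they are equal. Now extend $\sigma$ by
\[
x_{u,t}+b\mapsto x'_{u,t}+b\quad(b\in B_t),\qquad y_{L,s}+h\mapsto y'_{\sigma L,s}+\sigma[h]\quad(h\in H_{I^M}).
\]
This bijection respects the projections and the actions. It preserves $q$ on the chosen elements, hence everywhere by clause (e).

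For the second statement, take $\bar x'_u=\bar x_u$ at the points of $M_0$, where the two tuples already agree. The map then fixes $M_0$.
\end{proof}

Call $d:I^{n+3}\to A/G$ \emph{$\ell$-small} if it is nonzero at no more than $\lambda$ points of each $\ell$-line.

\begin{lemma}\label{change}
Let $\by$ be a global choice of $M\in\K$.
\begin{enumerate}
\item If $\by'$ is another global choice, then $c_{\by'}=c_\by+\sum_{\ell\le n}d_\ell$, where $d_\ell$ is $\ell$-small and vanishes on every $\ell$-line on which $\by$ and $\by'$ agree.
\item Given $\ell$-small functions $d_\ell$ for $\ell\le n$, there is a global choice $\by'$ with $c_{\by'}=c_\by+\sum_{\ell\le n}d_\ell$ that agrees with $\by$ on every $\ell$-line on which $d_\ell$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\bar y'_L=\bar y_L+\bar h^L$. Both choices are good, so each $h^L_a$ is in $A$. For an $\ell$-line $L$ put $d_\ell(L[a])=h^L_a+G$. The function $d_\ell$ is $\ell$-small because a null family has at most $\lambda$ nonzero terms. The formula follows from~\eqref{law}.

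(2) On an $\ell$-line $L$, apply $(*)$ to the at most $\lambda$ nonzero values $d_\ell(L[a])$, and put $h^L_a=0$ for the other $a$. This gives a null family $\bar h^L$ in $A$ with $h^L_a+G=d_\ell(L[a])$. Let $\bar y'_L=\bar y_L+\bar h^L$ and use~\eqref{law}.
\end{proof}

\subsection{Models of cardinality at most $\lambda^{+n}$}

Call $E\subseteq I^k$ \emph{thin} if $E=\bigcup_{\ell<k}E_\ell$, where every line parallel to the $\ell$-th axis meets $E_\ell$ in at most $\lambda$ points. Thin sets are closed under subsets and finite unions. For $k=0$ only the empty set is thin. We recall the proof of the following classical result.

\begin{fact}[Kuratowski~\cite{Ku}, Sierpi\'nski~\cite{Si}]\label{KS}
If $k\ge1$ and $|I|<\lambda^{+k}$, then $I^k$ is thin. If $k\ge0$ and $|I|\ge\lambda^{+k}$, then $I^k$ is not thin.
\end{fact}

\begin{proof}
The first statement is clear for $k=1$. For $k>1$, well-order $I$ so that each $I_a=\{a':a'\le a\}$ has size below $\lambda^{+k-1}$. The sets $C_{i,a}=\{u\in I_a^k:u_i=a\}$ cover $I^k$. By induction, each $C_{i,a}$ has a decomposition of the required kind using only the directions $\ell\ne i$. Let $E_\ell$ be the union of all the pieces for direction $\ell$. This works, because a line in direction $\ell$ meets at most $k-1$ of the sets $C_{i,a}$ with $i\ne\ell$.

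For the second statement, let $E_\ell$ ($\ell<k$) be as in the definition, and take $I_\ell\subseteq I$ of size $\lambda^{+\ell+1}$. Choose $u_{k-1},\dots,u_0$ in this order, with $u_\ell\in I_\ell$, so that no tuple $(w_0,\dots,w_{\ell-1},u_\ell,\dots,u_{k-1})$ with all $w_i\in I_i$ belongs to $E_\ell$. At stage $\ell$ at most $\lambda^{+\ell}$ values are excluded. The resulting tuple $u$ is in no $E_\ell$.
\end{proof}

\begin{theorem}\label{cat}
\begin{enumerate}
\item If $M\in\K$ and $\|M\|\le\lambda^{+n}$, then $M$ has a global choice with correction function zero. Hence $\K$ is categorical in every $\mu$ with $\theta\le\mu\le\lambda^{+n}$.
\item If $M\lek N$ and $\|N\|<\lambda^{+n}$, then every global choice of $M$ with correction function zero extends to such a global choice of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $I=I^M$ and let $\by$ be any global choice. By Fact~\ref{KS}, there is a partition $E_0,\dots,E_n$ witnessing that $I^{n+1}$ is thin. Let $d_\ell$ equal $c_\by$ on $E_\ell\times I^2$ and $0$ elsewhere. Lemma~\ref{change}(2) gives a global choice with correction function zero. Categoricity follows from Lemma~\ref{iso}.

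(2) Let $J=I^N$, and extend the given global choice to a global choice $\by$ of $N$. The support of $c_\by$ is covered by the sets $C_{i,a}=\{u\in J^{n+3}:u_i=a\}$, for $i\le n+2$ and $a\in J\setminus I^M$.

For each such set select $n$ directions $\ell\le n$ different from $i$. Since $J^n$ is thin, $C_{i,a}$ is a union of $n$ pieces, one for each selected $\ell$, where the piece for $\ell$ meets each $\ell$-line in at most $\lambda$ points. Let $D_\ell$ be the union of all the pieces for $\ell$.

An $\ell$-line meets at most $n+2$ of the sets $C_{i,a}$ with $i\ne\ell$, and an $\ell$-line of $M$ meets none of them. So $D_\ell$ has at most $\lambda$ points on each $\ell$-line, and none on the $\ell$-lines of $M$. Make the $D_\ell$ disjoint, let $d_\ell$ equal $c_\by$ on $D_\ell$ and $0$ elsewhere, and apply Lemma~\ref{change}(2).
\end{proof}

\section{Failure of categoricity from $\lambda^{+n+1}$ on}

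We now use the last two coordinates. Fix a nonzero $\varepsilon\in A/G$. For $M\in\K$ with spine $I$ and global choice $\by$, put
\[
R(M)=\big\{r\in I^2:\ \{w\in I^{n+1}:c_\by(w,r)\ne0\}\text{ is not thin}\big\}.
\]

\begin{lemma}\label{inv}
$R(M)$ does not depend on $\by$. Consequently, an isomorphism $M\to M'$ restricts to an isomorphism $(I^M,R(M))\to(I^{M'},R(M'))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{change}(1), for each $r$ the functions $c_\by(\cdot,r)$ and $c_{\by'}(\cdot,r)$ differ only on a thin set. An isomorphism carries a global choice to a global choice and transports its correction function.
\end{proof}

\begin{theorem}\label{many}
If $\mu\ge\theta$ and $\mu>\lambda^{+n}$, then $\K$ has exactly $2^\mu$ models of cardinality $\mu$, up to isomorphism.
\end{theorem}

\begin{proof}
Let $|I|=\mu$ and $R\subseteq I^2$. Put $c_R(w,r)=\varepsilon$ for $r\in R$, and $c_R(w,r)=0$ otherwise. By Fact~\ref{KS}, $I^{n+1}$ is not thin, so $R(M_{I,c_R})=R$. There are $2^\mu$ pairwise non-isomorphic binary relations on $I$, and Lemma~\ref{inv} turns them into $2^\mu$ pairwise non-isomorphic models. There are no more, since the vocabulary has size at most $\mu$.
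\end{proof}

\begin{conclusion}
Theorems A and B hold.
\end{conclusion}

\begin{proof}
Use the pair of Lemma~\ref{pairs}(1) for Theorem~A, and that of Lemma~\ref{pairs}(2) for Theorem~B. By Proposition~\ref{isaec}, Remark~\ref{axioms} and Theorems~\ref{cat} and~\ref{many}, only the amalgamation statements of Theorem~A remain.

Suppose that $M_0\lek M_1,M_2$. By Lemma~\ref{iso} we may assume that $M_0=M_{I_0,c_0}$. Extend its zero global choice to $M_1$ and to $M_2$. By the second part of that lemma, $M_j$ is isomorphic over $M_0$ to some $M_{I_j,c_j}$ with $c_j\supseteq c_0$, and we may arrange that $I_1\cap I_2=I_0$. For any $c$ extending $c_1\cup c_2$, the model $M_{I_1\cup I_2,c}$ is a disjoint amalgam. The same construction with disjoint spines gives joint embedding, and enlarging the spine of a standard model gives a proper strong extension.
\end{proof}

\section{Stability, tameness and frames}\label{aec}

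In this section $\theta=\lambda$. This covers the class of Theorem~A, and the class built for Theorem~B when $2^{<\lambda}=\lambda$. Types are Galois types. The class is \emph{$(\nu,\mu)$-tame} if types over models of size $\mu$ are determined by their restrictions to strong submodels of size $\nu$.

Theorem~\ref{cat} and Lemma~\ref{iso} give the following.
\begin{itemize}
\item[$(\dagger)$] If $M\lek N,N'$ all have size below $\lambda^{+n}$, then every bijection $I^N\to I^{N'}$ fixing $I^M$ pointwise extends to an isomorphism over $M$.
\end{itemize}
In particular, all new spine elements have the same type over a model of size below $\lambda^{+n}$. The next lemma is our source of non-uniqueness.

\begin{lemma}\label{obstr}
Let $j:M_{J,c}\to N$ and $j':M_{J,c'}\to N$ be $\K$-embeddings that agree on $J$. Let $k\le n$, let $I\subseteq J$ with $|I|\ge\lambda^{+k}$, and let $v\in J^{n+3-k}$. Suppose that, for $k\le\ell\le n$, the maps $j,j'$ agree on the zero choice on every $\ell$-line through a point of $I^k\times\{v\}$. Then $c$ and $c'$ agree at some point of $I^k\times\{v\}$.
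\end{lemma}

\begin{proof}
Identify $J$ with its image. The images of the two zero global choices extend to global choices of $N$, whose correction functions extend $c$ and $c'$. By Lemma~\ref{change}(1), $c+c'=\sum_{\ell<k}d_\ell$ on $I^k\times\{v\}$, with $d_\ell$ being $\ell$-small. If this sum were nowhere zero, $I^k$ would be thin, contrary to Fact~\ref{KS}.
\end{proof}

\begin{theorem}
\begin{enumerate}
\item If $\lambda\le\mu<\lambda^{+n}$, then $\K$ is stable in $\mu$ and $(\lambda,\mu)$-tame.
\item If $\mu\ge\lambda^{+n}$, there are $2^\mu$ types over every model of size $\mu$. Moreover, $\K$ is not $(\lambda^{+n-1},\lambda^{+n})$-tame.
\item If $\lambda<\mu<\lambda^{+n}$, then $\K$ has a type-full good $\mu$-frame. No type-full good $\lambda^{+n-1}$-frame on $\K$ is weakly successful.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may take $M=M_{I,0}$ with $|I|=\mu$. Let $N=M_{J,0}$, where $J\supseteq I$ and $|J\setminus I|=\mu$. By $(\dagger)$, every extension of $M$ of size $\mu$ embeds into $N$ over $M$. So $N$ realizes all types over $M$, which gives stability.

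Suppose that $z,z'\in N$ have the same type over every strong submodel of $M$ of size $\lambda$. Choose $J_0\subseteq J$ such that $J_0$ and $I_0=J_0\cap I$ have size $\lambda$ and $z,z'\in M_{J_0,0}$. There is a $\K$-embedding $f$ of $M_{J_0,0}$ into a strong extension $N_1$ of size $\lambda$, fixing $M_{I_0,0}$, with $f(z)=z'$. Enlarge $N_1$ by $\lambda$ new spine elements. By $(\dagger)$ we may assume that $N_1=M_{J_1,0}$ with $J_1\cap J=J_0$, and that $f$ is an automorphism of $N_1$. It suffices to extend $f$ to an automorphism of $M_{J_1\cup J,0}$ over $M$.

An automorphism induced by a permutation of $J_1\setminus I_0$ extends in the obvious way, so we may assume that $f$ fixes $J_1$. Then $f$ translates the choices at each point $u$ by some $b_u\in B$, and those on each line $L$ by some null family $\bar h^L$. By~\eqref{law}, such translations preserve the relations exactly when
\[
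h^L_a=\varphi^\ell(b_{L[a]})\quad\text{for all $\ell$-lines $L$ and all $a$}.
\]
Over $J_1\cup J$, define all the remaining $b_u$ and $h^L_a$ to be $0$. The equations still hold, because $L[a]$ is a point of $J_1$ exactly when $L$ is a line of $J_1$ and $a\in J_1$. The resulting automorphism fixes $M$, since a point or line of both $I$ and $J_1$ is one of $I_0$.

(2) Let $M=M_{I,c}$ with $|I|=\mu$, and let $p\notin I$. For $R\subseteq I^2$, extend $c$ to $c^R$ on $(I\cup\{p\})^{n+3}$ by giving the value $\varepsilon$ to the points $(w,p,r)$ with $w\in I^n$ and $r\in R$, and $0$ to the other new points. The $n$-lines through the points $(w,p,r)$, for $w\in I^n$ and $r\in I^2$, are lines of $M$. Hence Lemma~\ref{obstr}, with $k=n$ and $v=(p,r)$ for some $r\in R\mathbin\triangle R'$, shows that distinct $R,R'$ give distinct types of $p$ over $M$. By the consequence of $(\dagger)$ noted above, all these types have the same restriction to each strong submodel of size below $\lambda^{+n}$.

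(3) We use the following result, stated in \cite[Section~2]{BV}. An AEC with amalgamation and arbitrarily large models has a type-full good $\mu$-frame if $\mu$ exceeds its L\"owenheim--Skolem number $\lambda$, it is categorical in $\mu$ and $\mu^+$, and it is $(\lambda,\nu)$-tame for all $\nu\in[\lambda,\mu]$. Together with (1), this gives the first statement.

For the second, let $M\lek N$ have size $\lambda^{+n-1}$ and let $p\in I^N\setminus I^M$. We show that $(p,M,N)$ is not a uniqueness triple. We may take $M=M_{I,0}$ and $N=M_{J,0}$. Let $M_1=M_{I\cup\{p'\},0}$ with $p'\notin J$. Let $c$ take the value $\varepsilon$ at the points $(w,p',p,r)$ with $w\in I^{n-1}$ and $r\in I^2$, and $0$ elsewhere.

Both $M_{J\cup\{p'\},0}$ and $M_{J\cup\{p'\},c}$ amalgamate $N$ and $M_1$ over $M$. In both, $p$ realizes the only nonalgebraic extension of its type to $M_1$, which must be the nonforking extension. The $(n-1)$-lines through the points $(w,p',p,r)$ are lines of $N$, and the $n$-lines through them are lines of $M_1$. By Lemma~\ref{obstr} with $k=n-1$, the two amalgams are not equivalent.
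\end{proof}

\section{Further directions}\label{further}

Theorem~A covers every $\lambda$. For sentences with finite quantifiers, one question remains.

\begin{quote}
Does ZFC prove that for every infinite $\lambda$ and every $n\ge1$ there is a sentence of $L_{\lambda^+,\omega}$ that is categorical in a cardinal $\mu>\lambda$ exactly when $\mu\le\lambda^{+n}$?
\end{quote}

Such a sentence exists whenever $\lambda=\kappa^{+m}$ for some finite $m$ and some infinite $\kappa$ with $2^{<\kappa}\le\lambda$: apply Theorem~B to $\kappa$ and $m+n$. The first case left open is $\lambda=\aleph_\omega$, when it is not a strong limit. A full $(\lambda,\lambda)$-pair would settle it, but ZFC does not provide one. The proof below is an open mapping argument. Its use of Cohen reals is akin to their use for Whitehead's problem in~\cite{BLS}.

\begin{proposition}
Let $\lambda$ be uncountable and of countable cofinality. After adding $\lambda^+$ Cohen reals, there is no full $(\lambda,\lambda)$-pair.
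\end{proposition}

\begin{proof}
In the extension, let $\varphi:B=\prod_{t\in T}B_t\to G$ be a $\lambda$-presentation such that $(*)$ holds with $A=\Z^S$. We show that $G=\Z^S$.

\emph{Step 1: approximate right inverses.} The sets $S,T,B_t$ and the coordinate maps of $\varphi$ are coded by a subset of $\lambda$. So they lie in an intermediate model $V_1$ over which the universe is generated by a generic pair $(g,g')$ for $\mathrm{Fn}(S,2)\times\mathrm{Fn}(\lambda^+,2)$. By homogeneity, $(*)$ is forced by the trivial condition. Hence there are names $\dot x_\alpha$ ($\alpha<\lambda$) for elements of $B$ such that $\langle\dot g+\varphi(\dot x_\alpha):\alpha<\lambda\rangle$ is forced to be null.

Let $e_s$ be the characteristic function of $\{s\}$. Each $(g+e_s,g')$ is also generic and gives the same extension. Let $z_{\alpha,s}\in B$ be the difference between the values of $\dot x_\alpha$ under $(g,g')$ and under $(g+e_s,g')$. Each value $\dot x_\alpha(t)$, and each finite set $\{\alpha:(\dot g+\varphi(\dot x_\alpha))(r)=1\}$ for $r\in S$, is decided by a finite condition satisfied by $(g,g')$. That condition is satisfied by $(g+e_s,g')$ for all but finitely many $s$. Therefore the sets
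\[
E(\alpha,t)=\{s:z_{\alpha,s}(t)\ne0\},\qquad W(r)=\{\alpha:(e_s+\varphi(z_{\alpha,s}))(r)\ne0\text{ for some }s\}
\]
are finite. For $f\in\Z^S$ we can thus define $\sigma_\alpha(f)=\sum_sf(s)z_{\alpha,s}\in B$, coordinate by coordinate. We have:
\begin{itemize}
\item[(i)] $\sigma_\alpha(f)(t)=0$ if $f$ vanishes on $E(\alpha,t)$;
\item[(ii)] $(f+\varphi(\sigma_\alpha(f)))(r)=0$ if $\alpha\notin W(r)$.
\end{itemize}

\emph{Step 2: a sequence of indices.} Write $T$ as an increasing union of sets $T^m$ ($m<\omega$) with $|T^m|\le\lambda_m$, where $\aleph_0\le\lambda_m<\lambda$. Put
\[
W_m(\beta)=\bigcup\{W(r):r\in E(\beta,t),\ t\in T^m\},
\]
a set of size at most $\lambda_m$. Take disjoint sets $P_m\subseteq\lambda$ of size $\lambda_m^{++}$. For $\alpha\in P_m$ and $\beta\in P_{m+1}$, write $\beta\lhd\alpha$ if $\alpha\notin W_m(\beta)$.

Suppose that $\lhd$ is well-founded. Well-order $P_m$ by nondecreasing $\lhd$-rank, and let $\gamma_m$ be the element in position $\lambda_m^+$. Some $\alpha$ preceding $\gamma_m$ lies outside $W_m(\gamma_{m+1})$, so $\gamma_{m+1}$ has smaller rank than $\gamma_m$. This holds for all $m$, which is absurd. Hence there are $m_0$ and $\alpha_m\in P_m$, for $m\ge m_0$, with $\alpha_m\notin W_m(\alpha_{m+1})$.

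\emph{Step 3: summing the corrections.} Given $f\in\Z^S$, put $f_{m_0}=f$, $b_m=\sigma_{\alpha_m}(f_m)$ and $f_{m+1}=f_m+\varphi(b_m)$. By (ii), $f_{m+1}(r)=0$ unless $\alpha_m\in W(r)$. Since the $\alpha_m$ are distinct, $f_m(r)$ is eventually $0$ for each $r$. Also $f_{m+1}$ vanishes on $E(\alpha_{m+1},t)$ for all $t\in T^m$, so by (i), $b_{m+1}$ vanishes on $T^m$. Thus $b=\sum_mb_m$ is a finite sum in each coordinate, and $\varphi(b)=f$.
\end{proof}

This proposition limits the construction. It does not exclude sentences of a different kind, and we do not know whether a negative answer to the question is consistent.

\begin{thebibliography}{99}
\bibitem{BK} J.~T. Baldwin and A.~Kolesnikov, Categoricity, amalgamation, and tameness, \emph{Israel J. Math.} 170 (2009), 411--443.
\bibitem{BLS} J.~Bergfalk, C.~Lambie-Hanson and J.~\v Saroch, Whitehead's problem and condensed mathematics, preprint, 2023.
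\bibitem{Bo} W.~Boney, Tameness and extending frames, \emph{J. Math. Log.} 14 (2014).
\bibitem{BV} W.~Boney and S.~Vasey, Good frames in the Hart--Shelah example, \emph{Arch. Math. Logic} 57 (2018); arXiv:1607.03885.
\bibitem{HS} B.~Hart and S.~Shelah, Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$, \emph{Israel J. Math.} 70 (1990), 219--235.
\bibitem{Ku} K.~Kuratowski, Sur une caract\'erisation des alephs, \emph{Fund. Math.} 38 (1951), 14--17.
\bibitem{Sh87} S.~Shelah, Classification theory for non-elementary classes I: the number of uncountable models of $\psi\in L_{\omega_1,\omega}$, Parts A and B, \emph{Israel J. Math.} 46 (1983), 212--240 and 241--273.
\bibitem{SV} S.~Shelah and A.~Villaveces, The Hart--Shelah example, in stronger logics, \emph{Ann. Pure Appl. Logic} 172 (2021), 102958; arXiv:math/0404258.
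\bibitem{Si} W.~Sierpi\'nski, Sur quelques propositions concernant la puissance du continu, \emph{Fund. Math.} 38 (1951), 1--13.
\bibitem{Va} S.~Vasey, The categoricity spectrum of large abstract elementary classes, \emph{Selecta Math.} 25 (2019); arXiv:1805.04068.
\end{thebibliography}

\end{document}
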